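\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\scrA}{\mathcal{A}}
\newcommand{\scrB}{\mathcal{B}}
\newcommand{\scrC}{\mathcal{C}}
\newcommand{\scrH}{\mathcal{H}}
\newcommand{\scrL}{\mathcal{L}}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Var}{Var}

\title{A short proof of the bridge representation\\ of the Airy line ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The bridge representation of Dauvergne and Vir\'ag approximates the Airy line ensemble in total variation by Brownian bridges on a fine grid which interact only when their endpoints are close. We give a short proof of this theorem in its full parameter range, with a smaller error term. There are two tools. Time reversal writes the increments of the Airy lines as the average of two Brownian motions. The Poincar\'e inequality shows that if bridges conditioned not to meet rarely come close, then the conditioning was almost vacuous. The first tool also recovers the modulus of continuity for all lines.
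\end{abstract}

\section{Introduction}

The Airy line ensemble of Pr\"ahofer and Spohn~\cite{PS} describes the edge of a large system of nonintersecting paths. Dauvergne and Vir\'ag~\cite{DV} showed that between the points of a fine time grid it looks like a family of mostly independent Brownian bridges, even far below the top line. Their theorem was used in the construction of the directed landscape~\cite{DOV}. In this paper we prove it by a much shorter argument. Section~\ref{s:related} compares the two proofs and gives the sources of our tools.

\subsection*{The setting}

We write $\scrL_1>\scrL_2>\cdots$ for the \textbf{parabolic Airy line ensemble} and $\scrA_i(s)=\scrL_i(s)+s^2$ for its stationary version. The \textbf{gaps} of the ensemble are the positive functions
$$
g_i=\scrL_i-\scrL_{i+1}.
$$
Corwin and Hammond~\cite{CH} proved that $\scrL$ has the Brownian Gibbs property: given the boundary data of a box, the lines inside it are Brownian bridges of variance $2$ conditioned to keep the ensemble in order. The bridge representation says that in a narrow box, most of this conditioning can be dropped.

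\subsection*{The bridge representation}

Fix $k,\ell\in\N$ and $t,\de>0$. Let $h=t/\ell$ and $s_j=jh$, and let $I_j=[s_{j-1},s_j]$ for $1\le j\le\ell$. We call $i\in\{1,\dots,2k-1\}$ a \textbf{cut} for $I_j$ if
$$
g_i(s_{j-1})>\de\quad\text{and}\quad g_i(s_j)>\de .
$$
Given $\scrL$, take independent Brownian bridges $B_{i,j}:I_j\to\R$ of variance $2$ from $\scrL_i(s_{j-1})$ to $\scrL_i(s_j)$, for $i\le 2k$ and $j\le\ell$. Condition them so that $B_{i,j}>B_{i+1,j}$ whenever $i<2k$ is not a cut for $I_j$. Concatenating in $j$ gives the \textbf{bridge representation} $\scrB=(\scrB_1,\dots,\scrB_{2k})$. This is the ensemble defined in~\cite{DV}; our cuts are the missing edges of the graph used there. The quantity to be bounded is the total variation distance between the laws of the top $k$ lines,
$$
\Delta=d_{TV}\big(\scrB|_{\{1,\dots,k\}\times[0,t]},\ \scrL|_{\{1,\dots,k\}\times[0,t]}\big).
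$$

\begin{theorem}\label{T:main}
There are universal constants $c_1,c_2>0$ with the following property. If
$$
k\ge3,\quad t>0,\quad \ga\in\Big[c_2\frac{\log\log k}{\log k},\,2\Big],\quad \de=k^{-1/3-\ga/4},\quad \ell\ge tk^{2/3+\ga},
$$
then
$$
\Delta\le \ell\exp(-c_1k^{\ga/2}).
$$
\end{theorem}

Theorem 1.1 of~\cite{DV} has the same hypotheses and the bound $\ell\exp(-c_1\ga k^{\ga/12})$. It follows from Theorem~\ref{T:main}, since $\ga k^{\ga/12}\le 2k^{\ga/2}$.

\subsection*{Two tools}

The natural way to bound $\Delta$ is to show that the lines of $\scrB$ are unlikely to cross at a cut. This is awkward to do directly. The bridges between two consecutive cuts repel each other, so a large group of them may spread out and hit its neighbours. One is then led to estimate both the sizes of the groups and their fluctuations.

Our first tool makes it unnecessary to estimate anything about $\scrB$. Nonintersection is a convex constraint, and a Gaussian measure restricted to a convex set has no bottlenecks. So if crossing at a cut is not rare, then near misses are not rare either, even after crossing has been forbidden. But near misses in the ordered ensemble are events for $\scrL$ itself. This leads to a general criterion.

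\begin{prop}\label{P:criterion}
Let $\scrL$ be any strictly ordered line ensemble with the Brownian Gibbs property, define $g_i$, $\scrB$ and $\Delta$ as above, and suppose that $\de\ge2\sqrt h$. Let
$$
E_j=\Big\{\max_{i<2k}\,\max_{s\in I_j}|g_i(s)-g_i(s_{j-1})|>\de/2\Big\},\qquad
F_j=\big\{\scrL_k(s_{j-1})-\scrL_{2k}(s_{j-1})\le 2k\de\big\}.
$$
Then
$$
\Delta\le\sum_{j=1}^{\ell}\big(4\p(E_j)+\p(F_j)\big).
$$
\end{prop}

For the Airy line ensemble, $\p(F_j)$ is controlled by a Chernoff bound. Our second tool controls $\p(E_j)$. It is the Lyons--Zheng decomposition~\cite{LZ}, carried to the edge scaling limit.

\begin{prop}\label{P:average}
For every $m\in\N$ and $t>0$, the Airy line ensemble can be coupled with two $m$-dimensional Brownian motions $M,M'$ of variance $2$, started at $0$, so that
$$
\scrA_i(s)-\scrA_i(0)=\frac{M_i(s)+M_i'(s)}2\qquad\text{for all } i\le m,\ s\in[0,t].
$$
\end{prop}

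The processes $M$ and $M'$ depend on each other, but we will only use union bounds.

\subsection*{Modulus of continuity}

The other principal result of~\cite{DV}, Theorem 1.4 there, is a modulus of continuity for all lines which loses an unspecified power of $\log k$. Proposition~\ref{P:average} gives it at once with the power $1/2$. This improvement is already known from work of Wu~\cite[Corollary 1.3]{Wu}.

\begin{corollary}\label{C:modulus}
For every $t>0$, almost surely
$$
\sup_{k\in\N}\ \sup_{0\le s<s+r\le t}\ \frac{|\scrL_k(s+r)-\scrL_k(s)|}{\sqrt{r\log(1+1/r)\log(k+1)}}<\infty .
$$
\end{corollary}

\subsection{Related work}\label{s:related}

The only earlier proof of the bridge representation that we know of is the original one, which draws on Sections 3, 5, 6 and 7 of~\cite{DV}. It uses tail bounds for random matrix eigenvalues, monotone couplings of nonintersecting bridges, a chaining lemma, rigidity of the Airy points, determinantal moment bounds for close pairs, a bound on the sizes of the groups, and a lemma limiting the influence of the lower boundary. None of these is needed below, and we use no result of~\cite{DV}. We do keep one of its ideas, which is to compare both $\scrB$ and $\scrL$ with an intermediate ensemble that respects the lower boundary. The estimates on close pairs and group sizes in~\cite{DV} have other uses, and we do not reprove them.

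The convexity of the nonintersection constraint was exploited by Baslingker, Krishnapur and Madiman~\cite{BKM} to prove log-concavity for the Airy line ensemble. Wu~\cite{Wu} combined convexity with Harg\'e's inequality, a consequence of Caffarelli's contraction theorem, to get Gaussian increment bounds that are uniform in the line index. Those bounds could replace Proposition~\ref{P:average} in our proof. They do not by themselves compare $\scrB$ with $\scrL$, and time reversal is a quicker way to the increment bound that we need.

The time reversal argument is due to Lyons and Zheng~\cite{LZ}. It is a standard tool in the Dirichlet form approach to interacting Brownian motions; see Osada and Tanemura~\cite{OT} and Kawamoto and Osada~\cite{KO} for that approach to the Airy dynamics. That a Poincar\'e inequality rules out bottlenecks is also classical, see Gromov and Milman~\cite{GM}. As far as we know, the new step here is to use this principle to remove a nonintersection conditioning, as in Proposition~\ref{P:criterion}.

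For a fixed number of lines, Dauvergne~\cite{D} gives precise comparisons with Brownian motion of a different kind. The bridge representation has recently been applied by Tassopoulos and Sarkar~\cite{TS}, and Huang and Yang~\cite{HY} raise the question of a half-space version.

\subsection*{Organization of the paper}

Section~\ref{S:prelim} states the standard results that we quote. Sections~\ref{S:gaussian}, \ref{S:increments} and~\ref{S:points} are independent of each other. They contain the bottleneck estimate, the proof of Proposition~\ref{P:average}, and the bound needed for $F_j$. Proposition~\ref{P:criterion} and Theorem~\ref{T:main} are proven in Section~\ref{S:bridge}, and Corollary~\ref{C:modulus} in Section~\ref{S:modulus}.

\section{Preliminaries}\label{S:prelim}

The \textbf{variance} of a Brownian motion or bridge is its quadratic variation per unit time. A \textbf{strictly ordered line ensemble} is a sequence of random continuous functions $\scrL_1>\scrL_2>\cdots$ on a common interval. It has the \textbf{Brownian Gibbs property} if the following holds for every $m$ and every compact subinterval $[a,b]$. Given all values of $\scrL$ outside $\{1,\dots,m\}\times(a,b)$, the top $m$ lines on $[a,b]$ are distributed as independent Brownian bridges $X_1,\dots,X_m$ of variance $2$ with the prescribed endpoints, conditioned on $X_1>\dots>X_m>\scrL_{m+1}$.

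Let $H$ be Brownian motion on $n\times n$ complex Hermitian matrices, started at $0$ and normalized so that $\E|H_{ij}(1)|^2=1$. Its ordered eigenvalues $W^n=(W^n_1,\dots,W^n_n)$ form \textbf{Dyson's Brownian motion}. At positive times they are distinct and satisfy
\begin{equation}\label{E:dyson}
dW^n_i(r)=dB_i(r)+\sum_{j\ne i}\frac{dr}{W^n_i(r)-W^n_j(r)}
\end{equation}
for independent standard Brownian motions $B_i$, see~\cite[Theorem 4.3.2]{AGZ}. The next theorem is the usual construction of the Airy line ensemble.

\begin{theorem}[\cite{AvM}, \cite{CH}]\label{T:CH}
As $n\to\infty$, the functions
$$
\scrC^n_i(s)=n^{1/6}\big(W^n_i(1+2sn^{-1/3})-2\sqrt n-2sn^{1/6}\big)
$$
converge in law to $\scrL_i(s)$, jointly for finitely many $i$ and uniformly on compact sets. The limit $\scrL$ is strictly ordered and has the Brownian Gibbs property, and $\scrA$ is stationary.
\end{theorem}

In~\cite{CH} the convergence is phrased for nonintersecting bridges. The usual space-time change between Brownian bridge and Brownian motion turns it into the form above.

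The points $\scrL_i(0)$ are determinantal with the Airy kernel, which is trace class on every half-line $[-a,\infty)$. We need only the following consequence.

\begin{theorem}[{\cite[Theorem 4.5.3]{HKPV}, \cite[(1.17)]{Sosh}}]\label{T:count}
The count $N_a=\#\{i:\scrL_i(0)\ge-a\}$ has the law of a sum of independent Bernoulli variables. As $a\to\infty$ we have $\E N_a\sim(a/\kappa)^{3/2}$, where $\kappa=(3\pi/2)^{2/3}$.
\end{theorem}

Finally, we recall the Gaussian Poincar\'e inequality on a convex polyhedron.

\begin{theorem}[Brascamp and Lieb~\cite{BL}]\label{T:BL}
Let $l_1,\dots,l_m$ be affine functions on $\R^n$ such that $K=\{l_1\ge0,\dots,l_m\ge0\}$ has positive measure. Let $\nu$ be the standard Gaussian measure conditioned on $K$. Then for every bounded Lipschitz function $f$,
$$
\Var_\nu f\le\int|\nabla f|^2\,d\nu .
$$
\end{theorem}

Theorem 4.1 of~\cite{BL} gives this inequality for densities proportional to $e^{-V}$, where $V$ is $C^2$ with Hessian at least the identity. To get the form above, mollify $f$, take $V(x)=|x|^2/2+R\sum_i\max(-l_i(x),0)^3$, and let $R\to\infty$.

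\section{Conditioned Gaussian ensembles}\label{S:gaussian}

In the next lemma, $\{Y>0\}$ stands for the constraints that we keep and $\{Z>0\}$ for those that we would like to drop. The probability of violating the second set of constraints is bounded by the probability of nearly violating them when both sets are imposed.

\begin{lemma}\label{L:bottleneck}
Let $\sigma>0$, and let $Y_n,Z_n$, $n\in\N$, be jointly Gaussian random variables with arbitrary means and with $\Var Z_n\le\sigma^2$ for all $n$. Set $Y=\inf_nY_n$ and $Z=\inf_nZ_n$, and suppose that $\p(Y>0,Z>0)>0$. Then
$$
\p(Z\le0\mid Y>0)\le3\,\p(Z<\sigma\mid Y>0,\,Z>0).
$$
\end{lemma}

\begin{proof}
Choose a $C^1$ function $\phi$ which equals $0$ on $[-\infty,0]$, equals $1$ on $[\sigma,\infty)$, and satisfies $(\phi')^2\le2/\sigma^2$. Fix $m\in\N$ and $\ep>0$ with $\p(Y\ge\ep)>0$. Realize $Y_n,Z_n$, $n\le m$, as affine functions of a standard Gaussian vector. Then $K=\{Y_1\ge\ep,\dots,Y_m\ge\ep\}$ is a polyhedron and $Z^{(m)}=\min_{n\le m}Z_n$ is a $\sigma$-Lipschitz function. By Theorem~\ref{T:BL},
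$$
\Var\big(\phi(Z^{(m)})\mid K\big)\le\sigma^2\,\E\big(\phi'(Z^{(m)})^2\mid K\big).
$$
Let $m\to\infty$ and then $\ep\to0$. Bounded convergence gives
\begin{equation}\label{E:poincare}
\Var\big(\phi(Z)\mid Y>0\big)\le\sigma^2\,\E\big(\phi'(Z)^2\mid Y>0\big).
\end{equation}
Let $p,q,r$ be the conditional probabilities of $\{Z\le0\}$, $\{0<Z<\sigma\}$ and $\{Z\ge\sigma\}$ given $Y>0$. The right side of~\eqref{E:poincare} is at most $2q$. The left side is at least $pr$, since a variance is half the mean square difference of two independent copies. Therefore $p(q+r)\le q+2q$, and so $p\le3q/(q+r)$. This is the claim.
\end{proof}

\section{Increments of Airy lines}\label{S:increments}

A stationary version of Dyson's Brownian motion has the same drift whether time runs forwards or backwards. Comparing the two directions makes the drift cancel.

\begin{proof}[Proof of Proposition~\ref{P:average}]
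Fix $n\ge m$, set $\ep=n^{-1/3}$, and define
$$
U(s)=n^{1/6}e^{-\ep s}\,W^n(e^{2\ep s}),\qquad s\in[0,t].
$$
By~\eqref{E:dyson} and It\^o's formula, the process
\begin{equation}\label{E:forward}
M(s)=U(s)-U(0)-\int_0^sv(U(r))\,dr,\qquad\text{where}\quad v_i(x)=-\ep x_i+\sum_{j\ne i}\frac2{x_i-x_j},
\end{equation}
is an $n$-dimensional Brownian motion of variance $2$.

The centered Gaussian process $e^{-\ep s}H(e^{2\ep s})$ has covariance proportional to $e^{-\ep|s-s'|}$, so $U(t-\cdot)$ has the same law as $U$. Hence substituting $U(t-\cdot)$ for $U$ in~\eqref{E:forward} produces another Brownian motion $\widehat M$ of variance $2$. Its time reversal
$$
M'(s)=\widehat M(t-s)-\widehat M(t)=U(s)-U(0)+\int_0^sv(U(r))\,dr
$$
is again such a Brownian motion. Adding this to~\eqref{E:forward} gives
\begin{equation}\label{E:average}
U(s)-U(0)=\frac{M(s)+M'(s)}2 .
\end{equation}

It remains to let $n\to\infty$. By the definition of $\scrC^n$,
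$$
U_i(s)-2n^{2/3}=e^{-\ep s}\,\scrC^n_i\Big(\frac{e^{2\ep s}-1}{2\ep}\Big)+\frac{2(\cosh(\ep s)-1)}{\ep^2}.
$$
By Theorem~\ref{T:CH} this converges in law to $\scrL_i(s)+s^2=\scrA_i(s)$, jointly for $i\le m$ and uniformly on $[0,t]$. The laws of $(M_i)_{i\le m}$ and of $(M_i')_{i\le m}$ do not depend on $n$. So the triples $(U_i-2n^{2/3},M_i,M'_i)_{i\le m}$ are tight, and by~\eqref{E:average} any subsequential limit is a coupling of the required kind.
\end{proof}

\begin{corollary}\label{C:gaps}
For the parabolic Airy line ensemble, $\p(E_j)\le8k\,e^{-\de^2/(32h)}$ for all $j$.
\end{corollary}

\begin{proof}
Since $g_i=\scrA_i-\scrA_{i+1}$, the process $g_i(s_{j-1}+\cdot)-g_i(s_{j-1})$ on $[0,h]$ is the average of two Brownian motions of variance $4$. If it leaves $[-\de/2,\de/2]$, then so does one of the two. By the reflection principle, each does so with probability at most $2e^{-\de^2/(32h)}$. Now sum over $i<2k$.
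\end{proof}

\section{The spread of the Airy point process}\label{S:points}

We only need to locate two of the Airy points, and only up to a small constant factor.

\begin{lemma}\label{L:spread}
There are constants $c,d>0$ such that for all $k\in\N$ and $s\in\R$,
$$
\p\big(\scrL_k(s)-\scrL_{2k}(s)\le dk^{2/3}\big)\le ce^{-dk}.
$$
\end{lemma}

\begin{proof}
By stationarity of $\scrA$ we may take $s=0$. Let $a=\kappa(4k/3)^{2/3}$ and $b=\kappa(5k/3)^{2/3}$. By Theorem~\ref{T:count}, $N_a$ and $N_b$ are distributed as sums of independent Bernoulli variables, with means asymptotic to $4k/3$ and $5k/3$. Chernoff's bound gives $\p(N_a<k)+\p(N_b\ge2k)\le ce^{-dk}$. Outside these two events we have $\scrL_k(0)\ge-a$ and $\scrL_{2k}(0)<-b$. Finally, $b-a\ge dk^{2/3}$ if $d$ is small enough.
\end{proof}

\section{The bridge representation}\label{S:bridge}

We pass from $\scrB$ to $\scrL$ in two moves. First we impose the lower boundary $\scrL_{2k+1}$, which has no effect above a cut. Then we impose the ordering at the cuts, at a cost bounded by Lemma~\ref{L:bottleneck}.

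\begin{proof}[Proof of Proposition~\ref{P:criterion}]
Condition on the $\sigma$-algebra $\scrH$ generated by $\scrL_{2k+1}$ and the grid values $\scrL_i(s_j)$, $i\le2k$, $0\le j\le\ell$. This determines the cuts.

\textbf{Step 1: One interval.} \quad Fix $j$. Let $X_1,\dots,X_{2k}$ be independent Brownian bridges of variance $2$ on $I_j$ with the same endpoints as $\scrL_1,\dots,\scrL_{2k}$, and let $X_{2k+1}$ be the fixed function $\scrL_{2k+1}$. Define
$$
Y=\min_{i\le2k\text{ not a cut}}\ \min_{I_j}\,(X_i-X_{i+1}),\qquad
Z=\min_{i\text{ a cut}}\ \min_{I_j}\,(X_i-X_{i+1}).
$$
The index $2k$ is never a cut, so the lower boundary is part of $Y$. Let $\beta_j$ be the conditional law of $\scrB$ on $I_j$, let $\mu_j$ be the law of $(X_1,\dots,X_{2k})$ given $Y>0$, and let $\lambda_j$ be its law given $Y>0$ and $Z>0$. These events have positive probability, since $\scrL$ is continuous and strictly ordered.

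Let $G_j\in\scrH$ be the event that $I_j$ has a cut $i\ge k$, and suppose that $G_j$ occurs. Under $\beta_j$ no constraint links the two sides of this cut, so the top $k$ bridges are independent of the last one. Since $\mu_j$ is $\beta_j$ conditioned on $X_{2k}>\scrL_{2k+1}$, the top $k$ bridges have the same law under $\beta_j$ and $\mu_j$.

By continuity, $Y$ and $Z$ are infima of countably many jointly Gaussian variables. For every cut $i$ and every $s\in I_j$,
$$
\Var\big(X_i(s)-X_{i+1}(s)\big)=\frac{4(s-s_{j-1})(s_j-s)}h\le h .
$$
As $\lambda_j$ is $\mu_j$ conditioned on $Z>0$, Lemma~\ref{L:bottleneck} gives
\begin{equation}\label{E:one}
d_{TV}(\mu_j,\lambda_j)=\mu_j(Z\le0)\le3\lambda_j(Z<\sqrt h)\qquad\text{on }G_j.
\end{equation}

\textbf{Step 2: Summing over intervals.} \quad Apply the Brownian Gibbs property to the top $2k$ lines on $[0,t]$, and then condition on the grid values. This shows that given $\scrH$, the pieces of these lines on $I_1,\dots,I_\ell$ have law $\lambda_1\otimes\dots\otimes\lambda_\ell$. The pieces of $\scrB$ have law $\beta_1\otimes\dots\otimes\beta_\ell$ by construction.

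The gap at a cut starts above $\de$. To get below $\sqrt h\le\de/2$ it must change by more than $\de/2$, so the right side of~\eqref{E:one} is at most $3\p(E_j\mid\scrH)$. Thus the laws of the top $k$ bridges under $\beta_j$ and $\lambda_j$ are always within total variation distance $\mathbf 1(G_j^c)+3\p(E_j\mid\scrH)$. This distance is subadditive over products and convex under mixtures, so
$$
\Delta\le\sum_{j=1}^\ell\big(\p(G_j^c)+3\p(E_j)\big).
$$

Finally, suppose that neither $E_j$ nor $F_j$ occurs. Then one of the $k$ gaps $g_k,\dots,g_{2k-1}$ exceeds $2\de$ at time $s_{j-1}$, and it still exceeds $\de$ at time $s_j$. Its index is a cut. Hence $G_j^c\subset E_j\cup F_j$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $c,d$ be as in Lemma~\ref{L:spread}, and set $c_1=\min(1/64,d/2)$ and $u=k^{\ga/2}$. The hypotheses give
$$
\de^2/h\ge u,\qquad 2k\de=2k^{2/3}/\sqrt u,\qquad(\log k)^{c_2/2}\le u\le k .
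$$
Since $\log k\ge\log3>1$, we can make $u/\log k$ as large as we like, uniformly in $k\ge3$, by taking $c_2$ large. Choose $c_2$ so that $u\ge4$, $2/\sqrt u\le d$ and $e^{c_1u}\ge32k+c$.

Then $\de\ge2\sqrt h$, and Lemma~\ref{L:spread} gives $\p(F_j)\le ce^{-dk}\le ce^{-du}$. By Proposition~\ref{P:criterion} and Corollary~\ref{C:gaps},
\[
\Delta\le\ell\big(32k\,e^{-u/32}+ce^{-du}\big)\le\ell\,(32k+c)\,e^{-2c_1u}\le\ell\,e^{-c_1u}.\qedhere
\]
\end{proof}

\section{A modulus of continuity for all lines}\label{S:modulus}

Any seminorm bound for Brownian motion passes to the increments of the Airy lines through Proposition~\ref{P:average}, uniformly in the line index.

\begin{proof}[Proof of Corollary~\ref{C:modulus}]
For a continuous function $f$ on $[0,t]$, set
$$
\|f\|=\sup_{0\le s<s+r\le t}\frac{|f(s+r)-f(s)|}{\sqrt{r\log(1+1/r)}}.
$$
By L\'evy's modulus of continuity, this seminorm is almost surely finite for Brownian motion. Fernique's theorem~\cite{F} states that a measurable, almost surely finite seminorm of a centered Gaussian vector has Gaussian tails. By Proposition~\ref{P:average} we have $\|\scrA_k\|\le\max(\|M_k\|,\|M_k'\|)$. So there are $c,d>0$, depending only on $t$, such that
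$$
\p(\|\scrA_k\|>x)\le ce^{-dx^2}\qquad\text{for all }k\in\N,\ x>0 .
$$
Take $x^2=2\log(k+1)/d$ and apply the Borel--Cantelli lemma. This proves the corollary for $\scrA$. It then holds for $\scrL$, since the parabola $s^2$ has finite seminorm.
\end{proof}

\end{document}
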